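# The Chen–Ruan obstruction bundle from the area of a quadrilateral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth proved that the Chen–Ruan obstruction bundle of an almost complex orbifold is given by an explicit formula in the ages of the local groups. We give a proof that uses no index theorem, trace formula, parabolic bundles or sheaf cohomology. Stokes' theorem on one quadrilateral and a lemma about two unitary matrices bound each multiplicity from above. Euler's formula then forces all the bounds to be equalities. The proof also identifies the obstruction bundle canonically with an explicit subbundle of the pulled-back tangent bundle, giving the elementary description that Hepworth asked for.

## 1. Introduction

Write the eigenvalues of a unitary operator $u$ on $V$ as $e^{2\pi i\lambda}$ with $0\le\lambda<1$. We call the numbers $\lambda$ the *exponents* of $u$. Their sum, with multiplicity, is the *age* $\iota(u)$. For unitary operators $a,b$ on $V$, put

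$$
h(V)=\iota(a)+\iota(b)-\iota(ab)+\dim V^{a,b}-\dim V^{ab},
$$

where superscripts denote fixed subspaces.

Let $X$ be an almost complex orbifold. It need not be compact, effective or a global quotient. Fix a component of its orbifold of 2-sectors $\Lambda^2X$. Over this component, let $E$ be the obstruction bundle and $T$ the pullback of $TX$. The definitions are recalled in §2.

**Theorem 1** (Hepworth [H, Theorems 1 and 2]). *The component determines a finite group $G=\langle a,b\rangle$ acting fibrewise on $T$, and*

$$
E=(T\otimes H^{0,1}(\Sigma))^G,
$$

*where $\Sigma$ is the $G$-cover of the Riemann sphere with monodromies $a,b,(ab)^{-1}$. If $V_j$ are the irreducible representations of $G$ and $T=\bigoplus_j V_j\otimes T_j$, then*

$$
E\cong\bigoplus_j T_j^{\oplus h(V_j)}.
$$

As Hepworth observed, the theorem reduces formally to showing that

$$
d(V):=\dim\,(V\otimes H^{0,1}(\Sigma))^G\quad\text{equals}\quad h(V) \tag{1}
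$$

for every representation $V$ of $G$. All the difficulty lies in (1).

### Previous proofs

Equation (1) is a case of the Chevalley–Weil formula [CW].

- Hepworth quotes it from Chen and Ruan [CR], who derive it from an index formula on orbifold Riemann surfaces. Hu and Wang [HW, Theorem 3.2] also use the orbifold index theorem. Chen and Hu [CH] treat abelian orbifolds.
- Jarvis, Kaufmann and Kimura [JKK, §8] use the Eichler trace formula.
- Fantechi and Göttsche [FG, Lemma 1.12] give the simplest proof I know. They push the equivariant bundle down to a parabolic bundle on $\mathbb P^1$, obtain its degree from a theorem of Grothendieck, and apply Riemann–Roch for vector bundles. Arapura [A] computes such degrees from residues of a connection and then also applies Riemann–Roch.

One can also extract (1) by character theory from the Lefschetz formula, the Hodge decomposition and the $G$-signature theorem, which has topological proofs [G].

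### What is new

From the operators $a$ and $b$ we define a subspace $W_-\subset V$ and prove

$$
d(V)\ \le\ \dim W_-\ \le\ h(V).
$$

The first inequality says that an antiholomorphic disc has negative area. The second is linear algebra. The two ends agree on the regular representation by Euler's formula, so they agree on each of its summands. Since we need only inequalities, we never have to construct an equivariant form or show that a map is onto.

The simplification is that this direct argument replaces the general theorems which do the work in the proofs above. Beyond calculus, linear algebra, Euler's formula and the basic facts on representations of finite groups, it uses only the following classical statement [D, Chapter 8].

> **(R)** On a compact connected Riemann surface $\Sigma$ of genus $\gamma$, the antiholomorphic 1-forms form a space of dimension $\gamma$, which maps isomorphically onto $H^{0,1}(\Sigma)=\operatorname{coker}\bar\partial$.

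This is the only analytic input, and it involves no group action, bundle or age.

The same argument gives a canonical isomorphism $E\cong W_-(T)\subset T$ (Theorem 4). This answers Hepworth's request for an elementary description of $V\mapsto(V\otimes H^{0,1}(\Sigma))^G$. I have not found this description, or this proof of Theorem 1, in the literature.

Some ingredients are known. The reduction in §2 is Hepworth's. The Hermitian form in §3 is a version of the signature forms of Wall [W] and Meyer [M], and Lemma 2 is a Riemann bilinear inequality. The identity in Step 1 of Lemma 3 appears in Negami [N, §3], who proves it from the same matrix factorization by tracking eigenvalue crossings. We use a deformation with no crossings. All of these ingredients are proved below.

## 2. Definitions and reduction to (1)

**The surface.** Let $G$ be a group of order $N$ with generators $a,b$. Cut the Riemann sphere open along $[-\infty,0]$ and $[1,\infty]$. The result is a closed quadrilateral $D$ whose vertices, in counterclockwise order, are

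$$
0,\quad\infty_-,\quad 1,\quad\infty_+ .
$$

Here $\infty_-$ is approached from the lower half-plane and $\infty_+$ from the upper. Take copies $gD$ for $g\in G$, and glue them $G$-equivariantly so that

$$
a\cdot[0,\infty_-]=[0,\infty_+],\qquad b\cdot[1,\infty_+]=[1,\infty_-]. \tag{2}
$$

This is the connected branched cover $\Sigma=\Sigma(a,b)$ of the sphere. The elements $a$, $b$, $(ab)^{-1}$ fix the vertices $0$, $1$, $\infty_+$ respectively. Each rotates counterclockwise about its vertex through $2\pi$ divided by its order.

Put $n_g=N/\operatorname{ord}(g)$. The surface has $N$ faces, $2N$ edges and $n_a+n_b+n_{ab}$ vertices. By Euler's formula its genus is

$$
\gamma=1+\tfrac12\,(N-n_a-n_b-n_{ab}). \tag{3}
$$

An element $g$ acts on forms by $(g^{-1})^*$. By (R), the space $(V\otimes H^{0,1}(\Sigma))^G$ is therefore

$$
\mathcal A(V)=\{\text{antiholomorphic $V$-valued 1-forms }\omega\text{ on }\Sigma:\ g^*\omega=g\circ\omega\text{ for all }g\in G\}.
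$$

**The bundle.** Present $X$ by a proper étale groupoid. A point of $\Lambda^2X$ is a triple $(p,\alpha,\beta)$, where $\alpha,\beta$ lie in the isotropy group of $p$. Arrows of $X$ act on these triples by conjugation. Over a chart $U\rtimes\Gamma$, the triples form the manifold $\bigsqcup_{\alpha,\beta\in\Gamma}U^{\alpha,\beta}$.

By definition ([CR]; [ALR, §4.3]), the obstruction bundle over $U^{\alpha,\beta}$ is

$$
\bigl(TU|_{U^{\alpha,\beta}}\otimes H^{0,1}(\Sigma(\alpha,\beta))\bigr)^{\langle\alpha,\beta\rangle}.
$$

An arrow $s$ acts on the first factor by its derivative. It acts on the second by the isomorphism of surfaces that relabels each face $gD$ as $sgs^{-1}D$.

**The reduction.** The set of relations satisfied by $(\alpha,\beta)$ is locally constant and invariant under conjugation. So it is constant on a component of $\Lambda^2X$. Let $G=\langle a,b\rangle$ be the finite group with these relations.

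The identifications $a\mapsto\alpha$, $b\mapsto\beta$ are compatible with all arrows. They make $G$ act fibrewise on $T$, and they identify every $\Sigma(\alpha,\beta)$ with the single surface $\Sigma=\Sigma(a,b)$, on which arrows then act trivially. Hence $E=(T\otimes H^{0,1}(\Sigma))^G$.

Now substitute the isotypic decomposition $T=\bigoplus V_j\otimes T_j$, where $T_j=\operatorname{Hom}_G(V_j,T)$. This gives an isomorphism of orbifold vector bundles

$$
E\cong\bigoplus_j\,(V_j\otimes H^{0,1}(\Sigma))^G\otimes T_j\cong\bigoplus_j T_j^{\oplus d(V_j)}.
$$

It remains to prove (1).

## 3. Proof of (1)

Give $V$ an invariant Hermitian inner product, linear in the first variable. Let $\Omega(x,y)=\operatorname{Im}\langle y,x\rangle$ be its symplectic form, so that $\Omega(x,ix)=|x|^2$.

For a unitary operator $u$, let $C(u)$ be the Hermitian operator that equals $\cot\pi\lambda$ on the eigenspace of exponent $\lambda\ne0$, and $0$ on $V^u$. Since $\cot\pi\lambda=i(e^{2\pi i\lambda}+1)/(e^{2\pi i\lambda}-1)$, we have

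$$
C(u)(u-1)x\equiv i(u+1)x\pmod{V^u}. \tag{4}
$$

Also $(u-1)V=(V^u)^\perp$. So for $w=\pm(u-1)x$,

$$
\langle C(u)w,w\rangle=i\langle(u+1)x,(u-1)x\rangle=2\,\Omega(x,ux). \tag{5}
$$

Define

$$
W=(a-1)V\cap(b-1)V=(V^a+V^b)^\perp,\qquad Q=P_W\bigl(C(a)+C(b)\bigr)\big|_W,
$$

where $P_W$ is orthogonal projection onto $W$. Split $W=W_-\oplus W_0\oplus W_+$ according to the signs of the eigenvalues of the Hermitian operator $Q$.

### The first inequality

**Lemma 2.** *Let $0\ne\omega\in\mathcal A(V)$, and let $w=\int_{\infty_-}^{\infty_+}\omega$, integrated within $D$. Then $w\in W$ and $\langle Qw,w\rangle<0$. Consequently $d(V)\le\dim W_-$.*

*Proof.* The form $\omega$ is closed, so $\omega=dF$ for an antiholomorphic map $F\colon D\to V$. Near each vertex, $D$ is a sector in a local coordinate on $\Sigma$, and $F$ is smooth in that coordinate. So Stokes' theorem applies on $D$.

By (2) and equivariance, the curve $F[0,\infty_+]$ is the curve $F[0,\infty_-]$ rotated by $a$ about $F(0)$. Likewise $F[1,\infty_-]$ is $F[1,\infty_+]$ rotated by $b$ about $F(1)$. Put

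$$
x=F(\infty_-)-F(0),\qquad y=F(\infty_+)-F(1).
$$

Then $ax=F(\infty_+)-F(0)$ and $by=F(\infty_-)-F(1)$. Hence

$$
w=(a-1)x=-(b-1)y\in W.
$$

Call $\oint\frac12\Omega(v,dv)$ the *area* of a closed curve in $V$. It is unchanged by translations and unitary maps. By Stokes' theorem, the area of $F(\partial D)$ is $\int_DF^*\Omega$.

Replace each of the four sides of $F(\partial D)$ by its chord. Each replacement changes the area by that of the loop formed by the side and its chord. Paired sides are congruent and are traversed in opposite directions, so these changes cancel.

The resulting straight quadrilateral splits along the diagonal $w$ into two triangles. One is spanned by $x,ax$ at $F(0)$, and the other by $y,by$ at $F(1)$. By (5),

$$
\int_DF^*\Omega=\tfrac12\Omega(x,ax)+\tfrac12\Omega(y,by)=\tfrac14\langle Qw,w\rangle .
$$

In a holomorphic coordinate $\xi+i\eta$ we have $F_\eta=-iF_\xi$, so $F^*\Omega=-|F_\xi|^2\,d\xi\wedge d\eta$. As $\omega\neq0$, the integral is negative.

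Thus $w$ has a nonzero component in $W_-$, and the linear map $\omega\mapsto P_{W_-}w$ is injective. ∎

### The second inequality

**Lemma 3.** *For any two unitary operators $a,b$ on $V$, we have $\dim W_-\le h(V)$.*

*Proof.* Put $c(a,b)=\iota(a)+\iota(b)-\iota(ab)$. This is an integer, because $e^{2\pi i\iota(u)}=\det u$.

*Step 1. If none of $a,b,ab$ has eigenvalue $1$, then $c(a,b)$ is the number of nonpositive eigenvalues of $C(a)+C(b)$.*

On the set of unitary operators without eigenvalue $1$, the age is continuous. On this set $C(u)=i(u+1)(u-1)^{-1}$ is the Cayley transform, a homeomorphism onto the Hermitian operators with inverse $A\mapsto(A+i)(A-i)^{-1}$. Any two operators $a,b$ in the set satisfy

$$
(a-1)\bigl(C(a)+C(b)\bigr)(b-1)=2i\,(ab-1).
$$

Deform $a$ and $b$ by moving $C(a)$ and $C(b)$ linearly to their midpoint, keeping their sum fixed. By the identity, $ab-1$ stays invertible. So the integer $c(a,b)$ varies continuously and is constant.

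We may therefore assume $a=b$. An exponent $\lambda$ of $a$ then contributes $\lfloor2\lambda\rfloor$ to $c(a,a)$. This is $1$ if $\cot\pi\lambda\le0$ and $0$ otherwise, which proves the claim.

*Step 2. In general, $\dim W_-+\dim W_0\le c(a,b)$.*

Choose $\delta>0$ with $\lambda+2\delta<1$ for every exponent $\lambda$ of $a$, $b$ and $ab$. Put $a'=e^{2\pi i\delta}a$ and $b'=e^{2\pi i\delta}b$. This raises the exponents of $a,b,ab$ by $\delta,\delta,2\delta$ respectively. So $c(a',b')=c(a,b)$, and Step 1 applies to $a',b'$.

A vector $w\in W$ is orthogonal to $V^a$ and to $V^b$, and $\cot$ is decreasing on $(0,\pi)$. Hence

$$
\langle(C(a')+C(b'))w,w\rangle\le\langle Qw,w\rangle .
$$

So the form of $C(a')+C(b')$ is nonpositive on $W_-\oplus W_0$. This operator therefore has at least $\dim W_-+\dim W_0$ nonpositive eigenvalues, and Step 1 gives the claim.

*Step 3. We have $\dim W_0\ge\dim V^{ab}-\dim V^{a,b}$.*

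For $v\in V^{ab}$, put $w=(b-1)v=-(a-1)bv\in W$. By (4), modulo $V^a+V^b=W^\perp$,

$$
\bigl(C(a)+C(b)\bigr)w\equiv-i(a+1)bv+i(b+1)v=0 .
$$

Thus $b-1$ maps $V^{ab}$ into $W_0$, with kernel $V^{a,b}$.

Subtracting Step 3 from Step 2 proves the lemma. ∎

### Equality

By Lemmas 2 and 3, $h(V)-d(V)\ge0$ for every representation $V$. This difference is additive under direct sums, and every irreducible representation is a summand of $\mathbb C[G]$. So it suffices to show that the difference vanishes for $V=\mathbb C[G]$.

An element $g$ of order $m$ permutes the standard basis of $\mathbb C[G]$ in $n_g$ cycles. Each cycle has exponents $0,\frac1m,\dots,\frac{m-1}m$. Hence $\iota(g)=\frac12(N-n_g)$ and $\dim V^g=n_g$. Also $\dim V^{a,b}=1$. By (3),

$$
h(\mathbb C[G])=\frac{N-n_a}2+\frac{N-n_b}2-\frac{N-n_{ab}}2+1-n_{ab}=\gamma .
$$

On the other hand, $(\mathbb C[G]\otimes H)^G\cong H$ for any representation $H$. So $d(\mathbb C[G])=\dim H^{0,1}(\Sigma)=\gamma$ by (R).

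This proves (1), and with it Theorem 1. ∎

## 4. An elementary description of the obstruction bundle

The proof gives more than the multiplicities.

**Theorem 4.** *The subspace $W_-(V)\subset V$ does not depend on the invariant inner product, and*

$$
(V\otimes H^{0,1}(\Sigma))^G\longrightarrow W_-(V),\qquad \omega\longmapsto P_{W_-}\int_{\infty_-}^{\infty_+}\omega ,
$$

*is a natural isomorphism. Applied fibrewise, it identifies $E$ canonically with the subbundle $W_-(T)$ of $T$.*

*Proof.* The map is injective by Lemma 2. It is bijective because $d(V)\le\dim W_-\le h(V)=d(V)$.

Fix an invariant inner product on each $V_j$, and write $V=\bigoplus V_j\otimes M_j$. By Schur's lemma, every invariant inner product on $V$ is the orthogonal sum of the tensor products of the fixed ones with inner products on the $M_j$. Therefore

$$
W(V)=\bigoplus W(V_j)\otimes M_j,\qquad Q=\bigoplus Q_{V_j}\otimes1,\qquad P_{W_-(V)}=\bigoplus P_{W_-(V_j)}\otimes1 .
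$$

The last formula shows that the projection is independent of the inner product on $V$ and commutes with all $G$-linear maps. Taking $M_j$ to be the fibres of $T_j$ shows that it defines a smooth projection of the orbifold bundle $T$. Finally, the integral is a fixed linear functional on antiholomorphic forms, tensored with the identity of $T$. So it too is a map of orbifold bundles. ∎

Hepworth also asked for an elementary proof that $h(V)\ge0$. Lemma 3 gives one for arbitrary unitary $a,b$, without any surface. The inequality in this generality is known from Falbel and Wentworth [FW], and Edidin, Jarvis and Kimura [EJK] applied it to orbifold products.

Three known results can now be read off.

1. **Abelian groups.** Consider a line on which $a,b$ have exponents $\lambda,\mu$. If either exponent is zero, then $W=0$. Otherwise
$$
Q=\cot\pi\lambda+\cot\pi\mu=\frac{\sin\pi(\lambda+\mu)}{\sin\pi\lambda\,\sin\pi\mu},
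$$
which is negative exactly when $\lambda+\mu>1$. This is Chen and Hu's description [CH].

2. **The quaternion group.** On the two-dimensional irreducible representation, $a^2=b^2=-1$ and $ab=-ba$. So $Q=-i(a+b)$ has trace $0$ and square $2$. Thus $W_-$ is a line, in agreement with the example in [H].

3. **Products.** The space $W_-$ depends only on the two operators and respects direct sums. So the obstruction bundle of $X\times Y$ is the sum of the pullbacks of those of $X$ and $Y$. This is the bundle identity behind Hepworth's Künneth theorem.
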